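\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\bf Irreversibility of boundary renormalization group flows in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study renormalization group flows on boundaries and defects of conformal field theories. Their irreversibility is known when the boundary has spacetime dimension $p\le4$. We attach to each fixed point a thermal entropy density $s$ on hyperbolic space, and show that $s_{UV}\ge s_{IR}$ for every $p$ and every codimension, provided the infrared theory has no singlet scalar of dimension below $p-2$. The argument realizes the flow as a unitary process that does no work, in a Milne universe with compact hyperbolic sections. For $p=1,2$ this gives the $g$- and $b$-theorems. For general $p$, under the further hypothesis that the two thermal states lie in a single phase, we derive a sum rule that equates the change in $s$ with the change in the universal part of the sphere free energy. The conjectured $F$ and $a$ inequalities then follow in all dimensions, including five and six, from positivity of a relative entropy density. Finally, we exhibit a moduli space flow along which the five-dimensional $F$ increases while $s$ does not.
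\end{abstract}

\newpage
\tableofcontents

\section{Introduction}\label{sec:intro}

A conformal field theory (CFT) usually admits many conformal boundary conditions, and relevant interactions on the boundary drive renormalization group (RG) flows among them. Such flows describe surface critical phenomena, quantum impurities and branes. A basic question is whether each fixed point carries a number that cannot increase along a flow. Here we construct such a number for boundaries of arbitrary spacetime dimension $p$.

Without a boundary, the question is answered in two, three and four dimensions by the $c$-, $F$- and $a$-theorems \cite{Zam,CH,KS,CTT}. For boundaries, the first results were the $g$-theorem for $p=1$ \cite{gthm} and the $b$-theorem for $p=2$ \cite{JO}. Casini, Salazar Landea and Torroba \cite{CST18} derived both from positivity of the relative entropy on a light cone. For $p>2$ their bound controls the area term of the entanglement entropy, which is not universal. The same authors later used strong subadditivity and the quantum null energy condition to obtain, for a sphere of radius $R$,
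\be\label{eq:known}
R\,S_{\rm rel}''(R)-(p-3)\,S_{\rm rel}'(R)\ge0\,.
\ee
This reaches the universal term for $p\le4$ in any codimension \cite{CST23}; see also \cite{CKR,Wang}. To our knowledge no general result goes further. For $p\ge5$, (\ref{eq:known}) constrains only dimensionful coefficients \cite{CST23,Rashkov}, and dilaton scattering does not fix the sign of the change in the six-dimensional anomaly \cite{Elvang}.

There are nevertheless reasons to expect a statement valid for all $p$. The universal part of the sphere free energy is conjectured to decrease in every dimension \cite{Cardy,MS,GK,KNSW}, with support from holography \cite{MS,KNSW} and supersymmetry \cite{susy}. A conformal map relates this quantity to a thermal entropy on hyperbolic space \cite{CHM}, and Jensen has recently asked whether thermodynamic stability on that space could underlie all the monotonicity theorems \cite{Jensen}.

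Our approach is thermodynamic. Inside a future light cone, the ordinary vacuum of a flow looks like a time-dependent state on hyperbolic space. It is the UV thermal state at early times and the IR thermal state at late times. We will see that this process does no work, so that the second law orders the two free energies. The difficulty is that the surface of a hyperbolic ball is comparable to its volume, and hence an inequality for a ball says nothing about a density. We avoid this by passing to closed hyperbolic manifolds. The entropy density we use there is modeled on Bowen's sofic entropy \cite{Bowen}; a related entropy was applied to hard spheres in the hyperbolic plane in \cite{BMP}.

We obtain two results, of different status. The inequality $s_{UV}\ge s_{IR}$ rests on unitarity, locality, the usual expansions about the two fixed points, and a restriction on the IR spectrum. Its translation into an inequality for the sphere free energy requires in addition the absence of a phase transition. We verify this for a solvable flow in every dimension, and it is not needed for $p\le2$, but otherwise it is a hypothesis.

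In Sec.~\ref{sec:setup} we state our assumptions and define $s$. Sec.~\ref{sec:milne} derives its monotonicity. Sec.~\ref{sec:sum} contains the sum rule relating $s$ to the sphere free energy. Sec.~\ref{sec:conseq} discusses the consequences for each $p$, together with a five-dimensional example where the two quantities differ. Sec.~\ref{sec:concl} lists open problems. The appendices treat the free scalar and other codimensions.

\section{Boundary RG flows and hyperbolic space}\label{sec:setup}

Take a $d$-dimensional CFT on the half space $y\ge0$, with $p=d-1$. A conformal boundary condition is deformed by
\be\label{eq:flow}
I=I_{UV}+\int_{y=0}d^px\;m^{p-\Delta_{\cal O}}\,{\cal O}\,,\qquad \Delta_{\cal O}<p\,,
\ee
or by a sum of such terms. The deformed theory has a vacuum $\Omega$, Poincar\'e invariant along the boundary, which is described at long distances by a second conformal boundary condition. We write $\Omega(a)$ for the expectation value of an observable $a$, and similarly for other states.

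At a fixed point, the universal boundary term in the partition function on a hemisphere of radius $R$ is
\be\label{eq:charges}
\log Z\supset
\begin{cases}
(-1)^{\frac{p-1}{2}}\,\tilde F & p\ \text{odd}\,,\\
(-1)^{\frac{p-2}{2}}\,4\tilde A\,\log R & p\ \text{even}\,.
\end{cases}
\ee
Thus $\tilde F=\log g$ for $p=1$ and $\tilde A=b/12$ for $p=2$. Setting $C=\tilde F$ for odd $p$ and $C=2\pi\tilde A$ for even $p$, the conjecture of \cite{GK,KNSW} reads $C_{UV}\ge C_{IR}$.

\subsection{Flows with a variable mass scale}\label{subsec:assume}

As in \cite{KS,JO}, we promote $m$ to a background field $M(x)$ on the boundary. We make three assumptions.

\begin{itemize}
\item[(i)] The theory is local and unitary. It can be defined on any spin manifold locally isometric to the half space, and the evolution of a local observable depends only on the background within its light cone.

\item[(ii)] Both fixed points are approached as powers of the scale, and conformal perturbation theory holds near them. For small $M$ the action differs from $I_{UV}$ by positive powers of $M$. For large and slowly varying $M$ the heavy degrees of freedom decouple. That is, every state of the IR fixed point is a state of the full theory with the heavy modes in their ground state, and it evolves with a local action $I_{IR}+I_{\rm dil}[M]+\ldots$.

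\item[(iii)] At the IR fixed point, every scalar boundary primary other than the identity that is a singlet of the unbroken symmetries has
\be\label{eq:restriction}
\Delta\ge p-2\,.
\ee
\end{itemize}
The first two are standard in this subject. The third is empty for $p\le2$. Nothing is assumed about the flow at scales of order $m$.

All our backgrounds are locally conformal to the flat half space. The c-number action $I_{\rm dil}$ is then built from $\hat g=M^2g$, with $g$ the boundary metric \cite{KS,Elvang,Wang}. In Euclidean signature,
\be\label{eq:dil}
I_{\rm dil}=\int\!\sqrt{\hat g}\,{\cal L}(\hat g)+\lim_{D\to p}\frac{c}{D-p}\int d^Dx\left(\sqrt{\hat g}\,E_p(\hat g)-\sqrt g\,E_p(g)\right).
\ee
Here ${\cal L}$ is a series in the curvature. The second term is the Wess--Zumino action, written as in \cite{HHJ}, and is present only for even $p$. The Euler density $E_p$ integrates to $2$ on $S^p$, and anomaly matching fixes
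\be\label{eq:c}
c=2(-1)^{\frac{p-2}{2}}(\tilde A_{UV}-\tilde A_{IR})\,.
\ee
We add a counterterm proportional to $M^p$ so that ${\cal L}$ has no constant term. Equivalently, the trace $\theta$ of the boundary stress tensor obeys
\be\label{eq:theta}
\Omega(\theta)=0\,.
\ee

The remaining terms of the effective action multiply an IR operator of dimension $\Delta$ by $k$ curvatures of $\hat g$, and scale as $M^{p-\Delta-2k}$. For $k=0$ only irrelevant operators occur, since the flow ends at the fixed point. For $k\ge1$ the power is negative by (\ref{eq:restriction}) and the unitarity bounds, except for the improvement term with $k=1$ and $\Delta=p-2$ (see \cite{LPR}). That term vanishes for constant $M$ in flat space, and where $M$ is large we cancel it with an opposite source. So if $1/M$ is at most $1/m$ and varies over distances $L$, all corrections to $I_{IR}+I_{\rm dil}$ are at most of order $(mL)^{-\alpha}$, for some $\alpha>0$.

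\subsection{The entropy density of a fixed point}

Inside the future light cone of a boundary point, the flat metric takes the Milne form
\be\label{eq:milne}
ds^2=T^2\left(-d\tau^2+dr^2+\cosh^2r\;ds_X^2\right),\qquad T=e^\tau\,,\qquad y=T\sinh r\,,
\ee
where $X=\mathbb H^{p-1}$ has unit radius and the boundary is at $r=0$. Translations of $\tau$ are dilatations, with charge
\be\label{eq:H}
H=\int_{T={\rm const}}d\sigma\;n^\mu x^\nu\,T_{\mu\nu}\,.
\ee
The cone is conformal to the causal diamond of a half ball. The vacuum $\omega$ of a fixed point is therefore thermal with respect to $H$, at inverse temperature $2\pi$ \cite{CHM,CST18}.

Closed hyperbolic manifolds exist in every dimension, and they have finite spin covers of arbitrarily large injectivity radius \cite{Borel}. We fix a sequence $\Sigma_j$ of such quotients of $X$, with volumes $V_j$ and diverging injectivity radii. For $p=2$ these are long circles, and for $p=1$ they are a point. Replacing $X$ by $\Sigma_j$ in (\ref{eq:milne}) leaves the spacetime flat, so no new couplings have to be specified.

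For a state $\rho$ on this spacetime, with von Neumann entropy $S(\rho)$, let
\be\label{eq:Phi}
\Phi(\rho)=S(\rho)-2\pi\langle H\rangle_\rho\,.
\ee
Dividing the metric by $T^2\cosh^2r$ shows that the end $r=\infty$ of the slice is a smooth entangling surface, a copy of $\Sigma_j$ that does not meet the boundary. Its divergences are those of the bulk CFT. We subtract them once, in the same way for all boundary conditions.

We call an observable local if its support is bounded in the coordinates (\ref{eq:milne}). For large $j$, a local observable $a$ can be placed anywhere on $\Sigma_j$ with any orientation, and we denote by $\bar a$ its average over all placements. Given a finite set ${\cal A}$ of local observables and $\delta>0$, we say that $\rho$ is an $({\cal A},\delta)$-\emph{model} of the vacuum if
\be\label{eq:model}
\left|\langle\bar a\rangle_\rho-\omega(a)\right|<\delta\qquad\text{for all } a\in{\cal A}\,.
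\ee
We then define
\be\label{eq:s}
s=\inf_{{\cal A},\delta}\,s({\cal A},\delta)\,,\qquad
s({\cal A},\delta)=\limsup_{j\to\infty}\frac1{V_j}\,\sup_\rho\,\Phi(\rho)\,,
\ee
where $\rho$ runs over the $({\cal A},\delta)$-models on $\Sigma_j$.

Thus $s$ counts the states that cannot be distinguished locally from the vacuum. It refers to one fixed point and not to any flow. Since $\omega(T_{\mu\nu})=0$ for a conformal boundary, we call it an entropy density. A priori it takes values in $[-\infty,\infty]$; we return to its finiteness in Sec.~\ref{sec:conseq}.

\section{Analysis of the Milne evolution}\label{sec:milne}

We now construct a map that turns models of the IR vacuum into models of the UV vacuum, at an arbitrarily small cost in $\Phi/V_j$.

\subsection{Hamiltonian and work}\label{subsec:work}

Let $\chi(x)$ be a smooth function that vanishes for $x\le1/2$, is positive for $x>1/2$, and equals $1$ for $x\ge1$. Choose $T_0\ll1/m\ll T_1$ and set
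\be\label{eq:protocol}
M(T)=m\,\frac{\chi(T/T_0)}{\chi(T_1/T)}\,.
\ee
For $T<T_0/2$ we have the UV fixed point, and for $T_0<T<T_1$ the flow (\ref{eq:flow}). After $T_1$, the length $1/M$ goes smoothly to zero with gradient of order $1/(mT_1)$. The effective theory therefore applies throughout this last stage, and for $T>2T_1$ it is exactly the IR fixed point.

Let $H(\tau)=\int h$ be the generator of $\tau$ evolution, with $h$ its density per unit volume of $X$. Its explicit time dependence enters only through $\lambda=TM(T)$, so $\partial_\tau h$ is a boundary operator. While $M=m$, the generator is (\ref{eq:H}), and the divergence of the dilatation current gives
\be\label{eq:power}
\partial_\tau h=-T^p\,\theta\,.
\ee

For large $M$, the generator is $H_{IR}+\int e_{\rm dil}$ plus small corrections. The c-number $e_{\rm dil}$ is the energy density of the action (\ref{eq:dil}) in the metric $\hat g=\lambda^2(-d\tau^2+ds_X^2)$, obtained by varying the lapse. It has two properties that we will need. It vanishes when $M$ is constant, because $\hat g$ is then flat and there is no cosmological term. When $\lambda$ is constant, it equals the Euclidean action per unit volume of $S^1\times X$, as for any static configuration. Both hold for every $D$, and hence also for the Wess--Zumino term. In this section we drop $e_{\rm dil}$ from $h$ for $T>T_1$. By the first property $H(\tau)$ stays continuous, and it now interpolates between $H_{UV}$ and $H_{IR}$.

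Let $U$ be the evolution \emph{backwards} from $T=2T_1$ to $T=T_0/2$. By (i) and (ii) it is defined on all states of the IR fixed point, and it is an isometry into the states of the UV fixed point. On $\Sigma_j$ we therefore have
\be\label{eq:balance}
S(U\rho\,U^\dagger)=S(\rho)\,,\qquad U^\dagger H_{UV}U=H_{IR}+V_j\,\bar w\,,\qquad w=-\int d\tau\,\partial_\tau h\,,
\ee
where the work density $w$ is a Heisenberg operator. It follows that
\be\label{eq:PhiU}
\Phi_{UV}(U\rho\,U^\dagger)=\Phi_{IR}(\rho)-2\pi V_j\,\langle\bar w\rangle_\rho\,.
\ee

The process lasts a finite time $\Delta\tau=\log(4T_1/T_0)$, and signals move along $X$ with speed at most one. Hence $w$ is a local observable of the IR theory, and so is $U^\dagger aU$ for any local UV observable $a$. Once the injectivity radius exceeds their range, these operators are the same on $\Sigma_j$ as on $X$. It remains to evaluate them in the state $\omega_{IR}$, which is a problem in Minkowski space.

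\subsection{The limit of a long flow}\label{subsec:limit}

We now show that
\be\label{eq:limits}
\lim_{T_0\to0}\,\lim_{T_1\to\infty}\omega_{IR}(U^\dagger aU)=\omega_{UV}(a)\,,\qquad
\lim_{T_0\to0}\,\lim_{T_1\to\infty}\omega_{IR}(w)=0\,,
\ee
where $a$ is held fixed in units of $T_0$. The tool is power counting about the two fixed points, as in the treatment of the modular Hamiltonian in \cite{CST18}.

Consider first $T_1\to\infty$. The vacuum $\Omega$ is the IR vacuum at asymptotically late times, evolved backwards with $M=m$. Our state is the same IR vacuum evolved backwards with (\ref{eq:protocol}). The two backgrounds differ only for $T>T_1$. Divide this region into shells of unit width in $\tau$. In the shell at time $T'$, the dimensionless couplings differ by at most $\kappa\sim(mT')^{-\alpha}$. The shells have infinite volume, so we must check that this small difference does not accumulate.

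Take an observable of size $\ell$ at a time of order $\ell$, and divide the shell into unit cells of $X$. Only cells in the causal future of the observable contribute, and these have rapidity $\eta$ with $e^\eta\lesssim T'/\ell$. A cell acts on the observable by exchange of boundary operators, among which the identity drops out of the commutator. In the rest frame of the cell the observable is boosted by $\eta$. An operator component of dimension $\Delta$ and boost weight $q$ thus contributes at most $\kappa\,(\ell/T')^\Delta e^{q\eta}$. The number of cells grows as $e^{(p-2)\eta}$, so the whole shell contributes
\be\label{eq:shell}
\kappa\left(\frac{\ell}{T'}\right)^{\Delta}\int_0^{\log(T'/\ell)}d\eta\;e^{(p-2+q)\eta}\;\sim\;\kappa\left(\frac{\ell}{T'}\right)^{\Delta-q-(p-2)}
\ee
when the upper limit dominates. Otherwise it contributes at most $\kappa$ times a logarithm.

The perturbation is a singlet, and it is invariant under the $SO(p-2)$ rotations about the boost axis. The exchanged component must share these invariances. For descendants of a scalar primary, (\ref{eq:restriction}) gives $\Delta-q\ge p-2$. The same bound holds for tensors. Indeed, if the Young diagram of a primary has $n$ rows of maximal length, unitarity requires $\Delta-q\ge p-n-1$ for its component of highest boost weight \cite{unitarity}. That component has at least $n-1$ transverse indices, and removing each of them raises $\Delta-q$ by at least one.

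Therefore (\ref{eq:shell}) is at most of order $\kappa$, up to logarithms. At higher orders, nearby insertions combine into a single cell, and separated ones each bring another factor of the same form. The sum over shells is geometric, and the total effect is $O((mT_1)^{-\alpha})$ times powers of $\log T_1$. Hence the state converges to $\Omega$ on local observables at $T\ge T_0$.

The same estimate controls the work. The stage $T>T_1$ contributes $O((mT_1)^{-\alpha})$, since the c-number term was removed. For $1/m\ll T<T_1$, the operator $T^p\theta$ is $(mT)^{-\alpha}$ times dimensionless IR operators. Its expectation value thus differs from that in $\Omega$ by at most $(mT)^{-\alpha}(mT_1)^{-\alpha}$ times logarithms, and the integral of this over $\tau$ tends to zero. On the remaining finite interval down to $T_0$ we can use local convergence. So for all $T>T_0$ the work can be computed in $\Omega$, where it vanishes by (\ref{eq:theta}) and (\ref{eq:power}). This is where Poincar\'e invariance of the flow is essential.

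Finally, let $T_0\to0$. Both $a$ and the work done during $T_0/2<T<T_0$ are determined by $\Omega$ in a region of size $O(T_0)$. In such a region, $\Omega$ and the evolution differ from those of the UV fixed point by positive powers of $mT_0$. This establishes (\ref{eq:limits}). Because the coupling is switched off smoothly, no upper bound on $\Delta_{\cal O}$ is needed other than relevance.

\subsection{Counting states}

Fix a finite set ${\cal A}$ of UV observables and $\delta>0$. By (\ref{eq:limits}) we can choose $T_0$ and $T_1$, independently of $j$, so that
\be\label{eq:choice}
\left|\omega_{IR}(U^\dagger aU)-\omega_{UV}(a)\right|<\frac\delta2\quad(a\in{\cal A})\,,\qquad |\omega_{IR}(w)|<\frac\delta2\,.
\ee
Let ${\cal A}'$ consist of $w$ and the operators $U^\dagger aU$. This is a finite set of local IR observables.

Suppose that $j$ is large and that $\rho$ is an $({\cal A}',\delta/2)$-model of the IR vacuum. Then $U\rho\,U^\dagger$ is an $({\cal A},\delta)$-model of the UV vacuum, and $|\langle\bar w\rangle_\rho|<\delta$. Eq.~(\ref{eq:PhiU}) gives
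\be
s_{UV}({\cal A},\delta)\;\ge\;s_{IR}({\cal A}',\delta/2)-2\pi\delta\;\ge\;s_{IR}-2\pi\delta\,.
\ee
The left side can only decrease as $\delta$ is lowered. Sending $\delta\to0$ and taking the infimum over ${\cal A}$, we arrive at
\be\label{eq:main}
s_{UV}\;\ge\;s_{IR}\,.
\ee

This is our main result. It holds for every $p$ under assumptions (i)--(iii). The argument cannot be reversed because $U$ is not onto: a UV state evolved forwards need not leave the heavy modes in their ground state.

\section{A sum rule for the sphere free energy}\label{sec:sum}

The map of \cite{CHM} suggests that $s$ times the regularized volume of $X$ is the universal term (\ref{eq:charges}). This is not automatic, because $s$ is defined on closed manifolds, while the sphere corresponds to a large ball in $X$. We will compare the two by thermodynamic integration.

For $M=\lambda/T$ with constant $\lambda$, the Hamiltonian $H_\lambda=\int h_\lambda$ is independent of $\tau$. We now keep its c-number part, so that $H_0=H_{UV}$ and $H_\lambda-\int e_{\rm dil}(\lambda)\to H_{IR}$ as $\lambda\to\infty$. We say that the two fixed points are in a \emph{single phase} if there is a family of homogeneous thermal states $\omega_\lambda$ of $H_\lambda$, with $\omega_0=\omega_{UV}$ and $\omega_\infty=\omega_{IR}$, that is the infinite volume limit both of closed manifolds and of balls. The precise conditions are (a) and (b) below, and we assume them throughout this section.\footnote{Any other path of static homogeneous boundary couplings with the same two ends can be used instead, so a line of transitions that terminates can be avoided.}

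\subsection{Closed manifolds}

\begin{itemize}
\item[(a)] There are operators $Q_j\ge0$, possibly zero, such that the Gibbs states
\be
\sigma_{j,\lambda}=Z_{j,\lambda}^{-1}\;e^{-2\pi(H_\lambda+Q_j)}
\ee
on $\Sigma_j$ satisfy $\langle\bar a\rangle\to\omega_\lambda(a)$, uniformly in $\lambda$. Moreover, for large $j$, $\langle Q_j\rangle/V_j$ is arbitrarily small on sufficiently accurate models of either vacuum.
\end{itemize}
The role of $Q_j$ is to pin a subextensive number of unstable modes, such as the constant mode of a conformally coupled scalar.

At either fixed point we have the identity
\be
\Phi(\rho)=\log Z_j-S(\rho|\sigma_j)+2\pi\langle Q_j\rangle_\rho\,.
\ee
Positivity of the relative entropy bounds $s$ from above, and the choice $\rho=\sigma_j$ saturates the bound. Hence $s=\limsup_jV_j^{-1}\log Z_j$. Integrating $\partial_\lambda\log Z_{j,\lambda}=-2\pi\langle\partial_\lambda H_\lambda\rangle$ then gives
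\be\label{eq:firstlaw}
s_{UV}-s_{IR}=2\pi\lim_{\Lambda\to\infty}\left(\int_0^\Lambda d\lambda\;\omega_\lambda(\partial_\lambda h_\lambda)-e_{\rm dil}(\Lambda)\right).
\ee
The limits in $j$ and $\Lambda$ commute, because the convergence in (a) is uniform and the subtracted integrand decays as $\lambda^{-1-\alpha}$.

This difference also measures distinguishability. Insert $\rho=U\sigma_{j,IR}U^\dagger$ in the UV identity, and use (\ref{eq:PhiU}) and (\ref{eq:limits}). The work and pinning terms drop out, leaving
\be\label{eq:reldensity}
s_{UV}-s_{IR}=\lim_{T_0\to0}\,\lim_{T_1\to\infty}\,\lim_{j\to\infty}\frac1{V_j}\,S\big(U\sigma_{j,IR}U^\dagger\,\big|\,\sigma_{j,UV}\big)\,.
\ee

\subsection{Large balls}

For $p=1$ the boundary of the hemisphere is the thermal circle itself, so let $p\ge2$. The boundary metric is
\be
ds^2=d\vartheta^2+\sin^2\vartheta\,d\varphi^2+\cos^2\vartheta\,d\Omega_{p-2}^2=\sin^2\vartheta\,\big(d\varphi^2+ds_X^2\big)\,,
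\ee
where the radial coordinate of $X$ is given by $\cosh\eta=1/\sin\vartheta$. Constant $\lambda$ corresponds to $M=\lambda/\sin\vartheta$. We regulate this by
\be\label{eq:cap}
M=\frac{\lambda}{\epsilon\,f(\sin\vartheta/\epsilon)}\,,
\ee
with $f(x)$ smooth and positive, constant near $x=0$, and equal to $x$ for $x\ge1$. Up to the factor $\lambda^2$, the metric $\hat g$ is then that of $S^1\times B_\epsilon$ closed off by a cap, where $B_\epsilon$ is the ball $\cosh\eta\le1/\epsilon$. In the round metric the cap is a thin tube around the $S^{p-2}$ at $\vartheta=0$.

\begin{itemize}
\item[(b)] As $\epsilon\to0$, the state in the background (\ref{eq:cap}) converges to $\omega_\lambda$. Apart from the identity, the tube induces only irrelevant operators on $S^{p-2}$. Both statements hold uniformly in $\lambda$.
\end{itemize}

Let $[\,\cdot\,]$ denote the coefficient of $\epsilon^0$ for odd $p$, and of $\log(1/\epsilon)$ for even $p$. Expanding ${\rm Vol}(B_\epsilon)={\rm Vol}(S^{p-2})\int_1^{1/\epsilon}(z^2-1)^{\frac{p-3}{2}}dz$ gives
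\be\label{eq:v}
v\equiv[{\rm Vol}(B_\epsilon)]=\frac{\pi^{p/2}}{\Gamma(p/2)}\times
\begin{cases}
(-1)^{\frac{p-1}{2}} & p\ \text{odd}\,,\\
(-1)^{\frac{p-2}{2}}\;2/\pi & p\ \text{even}\,.
\end{cases}
\ee
We compute $[{\cal W}]$, where ${\cal W}=\log Z_{UV}-\log Z[M]$, in two ways.

First, $\partial_\lambda{\cal W}$ is an integrated one-point function. By (b) it is given by the homogeneous value, up to the effect of the tube. The tube contributes integrals of powers of the curvature of $S^{p-2}$, which scale as $\epsilon^{2k+2-p}$. The irrelevant operators give contact terms of the same form, and a remainder that vanishes with $\epsilon$. Thus
\be
\partial_\lambda{\cal W}=2\pi\,\omega_\lambda(\partial_\lambda h_\lambda)\,{\rm Vol}(B_\epsilon)+\sum_{k\ge0}c_k(\lambda)\,\epsilon^{2k+2-p}+o(1)\,.
\ee
This is the mechanism by which defect free energies depend on bulk marginal couplings \cite{marginal}. The sum contains no logarithm, and for odd $p$ no constant. Since ${\cal W}=0$ at $\lambda=0$,
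\be\label{eq:W1}
[{\cal W}](\Lambda)=2\pi v\int_0^\Lambda d\lambda\;\omega_\lambda(\partial_\lambda h_\lambda)\,.
\ee

Second, at $\lambda=\Lambda\gg1$ the curvature of $\hat g$ is $O(\Lambda^{-2})$ everywhere, uniformly in $\epsilon$. Up to terms suppressed by $\Lambda^{-\alpha}$,
\be
{\cal W}=\log Z_{UV}-\log Z_{IR}+I_{\rm dil}[M]\,.
\ee
The first two terms do not depend on $\epsilon$. For odd $p$ they contribute $(-1)^{\frac{p-1}{2}}(\tilde F_{UV}-\tilde F_{IR})$ to $[{\cal W}]$, and for even $p$ nothing. The region $S^1\times B_\epsilon$ contributes $2\pi e_{\rm dil}(\Lambda){\rm Vol}(B_\epsilon)$ to $I_{\rm dil}$, by the second property in Sec.~\ref{subsec:work}. On the cap, with $x=\sin\vartheta/\epsilon\in[0,1]$,
\be
\hat g=\frac{\Lambda^2}{f(x)^2}\left(\frac{dx^2}{1-\epsilon^2x^2}+x^2d\varphi^2+\frac{1-\epsilon^2x^2}{\epsilon^2}\,d\Omega_{p-2}^2\right).
\ee
Every curvature invariant integrates to $\epsilon^{2-p}$ times a series in $\epsilon^2$, so the integral of ${\cal L}$ over the cap has no universal part.

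For even $p$ there remains the Wess--Zumino term on the cap. In $D$ dimensions,
\be
\int_{\rm cap}\sqrt{\hat g}\,E_p=\left(\frac\Lambda\epsilon\right)^{D-p}\sum_{k\ge0}b_k(D)\,\epsilon^{2k+2-p}\,.
\ee
At $D=p$ the Euler density of $S^1\times X$ vanishes, so the cap carries the whole Euler number and the sum equals $2$. The pole cancels in (\ref{eq:dil}), and the only logarithm left is $2c\log(\Lambda/\epsilon)$. Using (\ref{eq:c}) and (\ref{eq:v}), we find for both parities of $p$
\be\label{eq:W2}
[{\cal W}](\Lambda)=v\,\frac{\Gamma(p/2)}{\pi^{p/2}}\,(C_{UV}-C_{IR})+2\pi v\,e_{\rm dil}(\Lambda)+O(\Lambda^{-\alpha})\,.
\ee

Equating (\ref{eq:W1}) and (\ref{eq:W2}) yields the sum rule
\be\label{eq:sumrule}
\frac{\Gamma(p/2)}{\pi^{p/2}}\,(C_{UV}-C_{IR})=2\pi\lim_{\Lambda\to\infty}\left(\int_0^\Lambda d\lambda\;\omega_\lambda(\partial_\lambda h_\lambda)-e_{\rm dil}(\Lambda)\right).
\ee
Its right side is (\ref{eq:firstlaw}). For fixed points in a single phase we conclude that
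\be\label{eq:Cthm}
C_{UV}-C_{IR}=\frac{\pi^{p/2}}{\Gamma(p/2)}\,(s_{UV}-s_{IR})\;\ge\;0\,.
\ee
The alternating signs in (\ref{eq:charges}) are those of the regularized volume $v$. Once they are removed, what is left is the relative entropy density (\ref{eq:reldensity}).

\section{Consequences in different dimensions}\label{sec:conseq}

For $p=1$, $X$ is a point and the Gibbs state is the vacuum. Up to a bulk constant $s=\log g$, and (\ref{eq:main}) is the $g$-theorem.

For $p=2$, $X$ is a line, and translations along it are the dilatations of radial quantization. At a fixed point with a unique vacuum and a discrete spectrum, a long circle and a long interval both project onto the identity operator. The two infinite volume limits then agree at each fixed point, and no interpolating family is needed. Eq.~(\ref{eq:W2}) gives $s_{UV}-s_{IR}=(b_{UV}-b_{IR})/6$, so (\ref{eq:main}) is the $b$-theorem. These are the two universal inequalities of \cite{CST18}.

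For $p=3,4$, Eq.~(\ref{eq:Cthm}) reproduces the inequalities of \cite{CST23,Wang}, which were obtained there without our extra hypotheses.

For $p\ge5$, both (\ref{eq:main}) and (\ref{eq:Cthm}) are new. In particular, flows that obey (i)--(iii) and connect fixed points in a single phase satisfy
\be\label{eq:56}
\tilde F_{UV}\ge\tilde F_{IR}\quad(p=5)\,,\qquad\qquad \tilde A_{UV}\ge\tilde A_{IR}\quad(p=6)\,.
\ee
By Appendix~\ref{app:codim}, the same holds for defects, and for five- and six-dimensional theories without a bulk. Supersymmetry is not required. Appendix~\ref{app:free} verifies (a) and (b) for the flow from Neumann to Dirichlet conditions in every $p\ge2$. It also evaluates (\ref{eq:reldensity}) directly in real time, and recovers the known changes in $\tilde F$ and $\tilde A$.

The inequality (\ref{eq:main}) also propagates finiteness. If a fixed point can be reached from one with finite $s$, and flows on to another, then its own $s$ is finite. In theories without a bulk this covers the fixed points that obey (iii) and lie between a free theory and a gapped one, such as the three-dimensional Ising model.

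Finally, $s$ and $C$ cannot be identified at all fixed points. Take a free complex scalar $\phi$ in $p=5$, alone or as a decoupled boundary field, and gauge a $\mathbb Z_N$ subgroup of its $U(1)$ symmetry. There are no nontrivial flat bundles on $S^5$, so gauging divides the partition function by $N$. In a vacuum with $\langle\phi\rangle=\phi_0\neq0$ the gauge group is completely Higgsed, and the IR fixed point is the ungauged scalar. Hence
\be\label{eq:violation}
\tilde F_{UV}-\tilde F_{IR}=-\log N<0\,.
\ee

The same number appears in the relative entropy of a sphere. Let $\sigma$ and $\rho$ be the vacua of the ungauged field with $\langle\phi\rangle=0$ and $\phi_0$, and let $\bar\rho$ be the $\mathbb Z_N$ average of $\rho$. On gauge invariant operators,
\be
S_{\rm rel}(R)=S(\bar\rho|\sigma)=S(\rho|\sigma)-S(\rho|\bar\rho)\,,
\ee
where we used that $\log\sigma$ and $\log\bar\rho$ are invariant. The first term on the right refers to a coherent state, so it is quadratic in $\phi_0$ and hence proportional to $|\phi_0|^2R^3$. The second is the entropic order parameter of \cite{CHMP}. It tends to $\log N$, since the averaged field fluctuates by only $R^{-3/2}$ and so distinguishes the $N$ vacua. Therefore
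\be
S_{\rm rel}(R)={\rm const}\times|\phi_0|^2R^3-\log N+o(1)\,,
\ee
in agreement with (\ref{eq:violation}). For $p=3$ the same constant has the sign required by the $F$-theorem.

This flow is driven by an expectation value, and is not of the form (\ref{eq:flow}). It does show that no higher-derivative version of (\ref{eq:known}), of the kind suggested in \cite{CST23}, can both hold for all Poincar\'e invariant vacua and order $\tilde F$ for $p=5$. The density $s$, by contrast, does not increase here. The gauged theory on $\Sigma_j$ contains the neutral states of the ungauged one. Twisted scalar determinants are positive, so these states carry at least a fraction $1/N$ of the Gaussian ensemble. Projecting on them costs at most $\log N$, which is not extensive, and so $s_{UV}\ge s_{IR}$.

\section{Conclusions and future directions}\label{sec:concl}

We have shown that an entropy density on hyperbolic space cannot increase along boundary RG flows that obey (i)--(iii), in any dimension. The reason is that Milne evolution embeds the IR states among the UV ones, and Poincar\'e invariance makes this cost no work. When the two thermal states lie in a single phase, the decrease is proportional to that of the universal sphere free energy. The derivation is at the level of rigor usual in this subject, and not that of axiomatic field theory.

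We have not obtained an unconditional six-dimensional $a$-theorem. The single phase hypothesis has not been verified for any interacting flow with $p\ge5$, and we have not shown that $s$ is finite at every fixed point. Eq.~(\ref{eq:main}) does reduce the problem to a question about fixed points alone, namely when $s$ agrees with $C$. The discrepancy found in Sec.~\ref{sec:conseq} is a constant and does not affect anomalies, so the answer may be simpler for even $p$.

It would also be useful to remove the restriction (\ref{eq:restriction}). Lighter singlets give growing terms in (\ref{eq:shell}), which one may try to cancel by tuning sources near $T_1$. Another question is whether $s_{UV}=s_{IR}$ forces the flow to be trivial.

\appendix

\section{The free scalar}\label{app:free}

Consider a conformal scalar with boundary term $\frac12m\phi^2$, for $p\ge2$. It flows from Neumann to Dirichlet conditions. The lightest IR singlet has $\Delta=p+1$, so (iii) holds.

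After dividing (\ref{eq:milne}) by $T^2\cosh^2r$, the Euclidean geometry is a unit two-dimensional hemisphere times $X$. A mode with $-\nabla_X^2=k^2+(p-2)^2/4$ is a field of squared mass $k^2+1/4$ on the hemisphere, with boundary term $\frac12\lambda\phi^2$. On $X$ the spectrum is $k\ge0$, with density
\be\label{eq:planch}
d\mu(k)=\frac{2}{(4\pi)^{\frac{p-1}{2}}\,\Gamma(\frac{p-1}{2})}\left|\frac{\Gamma(ik+\frac{p-2}{2})}{\Gamma(ik)}\right|^2dk\,.
\ee

\subsection{The single phase conditions}

On $\Sigma_j$ there are also modes with $-(p-2)^2/4\le k^2<0$. Let $u=\max(0,-k^2)$. Let $P$ project onto finitely many smooth functions of the polar angle of the hemisphere, supported away from the pole. We take $Q_j$ to add $\int\phi\,uP\,\phi$ to the Euclidean action. For $k^2<0$ the kinetic operator becomes $-\nabla^2+\frac14+u(2P-1)$. The Laplacian on the hemisphere has compact resolvent, so $P$ can be chosen to make $1-P$ smaller than any given multiple of $-\nabla^2+\frac14$. The kinetic operator is then bounded below by a positive constant for all $k$ and all $\lambda\ge0$.

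The propagator is now a continuous function of $k^2$, unchanged for $k^2\ge0$. As the injectivity radius diverges, the local spectral measures of $\Sigma_j$ converge to (\ref{eq:planch}) \cite{DW}, so the Gibbs states converge to $\omega_\lambda$.

To bound $Q_j$, let $\beta(k)$ be the Fourier transform of an even, nonnegative bump function of unit integral. Then $\beta\ge1$ for imaginary $k$, and $\cosh x\ge x$ gives
\be
u\le L^{-2}\big(\beta(k)\cos Lk\big)^2
\ee
for every $L>0$. The operator $\beta(k)\cos Lk$ has finite range, because waves propagate at finite speed. So $Q_j/V_j$ is bounded by an averaged local observable. Its expectation value on $X$, where $|\cos Lk|\le1$, is $O(L^{-2})$. This proves (a).

For (b), the potential on the cap is positive, so the propagator tends to the normalizable one. The operators on $S^{p-2}$ linear in $\phi$ have dimension $\frac{p-2}{2}+\gamma$, where $\gamma^2\ge\frac14$ is an eigenvalue of $-\nabla^2+\frac14$ on the hemisphere. The tube induces only operators even in $\phi$. These have dimension at least $p-1$, and are irrelevant for all $\lambda$.

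\subsection{The relative entropy density}

Each mode contributes to (\ref{eq:reldensity}) an amount $D(k)=\log(Z_{UV}/Z_{IR})+2\pi W$, with $W$ the work done on it. This combination is insensitive to c-number terms in the Hamiltonian. For each mode we may thus subtract the flat two-dimensional ground state energy $\frac1{4\pi}\int dl\,\log(1+\lambda/|l|)$.

The Neumann propagator on the equator has Fourier modes
\be
G_l=\frac12\left|\frac{\Gamma\big(\frac14+\frac{|l|+ik}{2}\big)}{\Gamma\big(\frac34+\frac{|l|+ik}{2}\big)}\right|^2,\qquad G_l\,G_{l+1}=\frac1{(l+\frac12)^2+k^2}\quad(l\ge0)\,.
\ee
The product formula for $\cosh$ and Stirling's formula give
\be
\log\frac{Z_{UV}}{Z_{IR}}=\frac12\lim_{\lambda\to\infty}\left(\sum_{l\in\mathbb Z}\log(1+\lambda G_l)-\int dl\,\log\Big(1+\frac\lambda{|l|}\Big)\right)=-\frac12\log(2\cosh\pi k)\,.
\ee

For the work we need the boundary propagator in $\Omega$. At Euclidean momentum $K$ it is
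\be
\frac1{|K|+m}=\int_0^\infty\frac{2\nu^2\,d\nu}{\pi(\nu^2+m^2)}\;\frac1{K^2+\nu^2}\,.
\ee
A field of mass $\nu$ has Milne modes obeying $\ddot\psi+(k^2+x^2)\psi=0$, with $x=\nu T$. Their energy $E=\frac12\big(|\dot\psi|^2+(k^2+x^2)|\psi|^2\big)$ satisfies $dE/dx=x|\psi|^2$. In the Minkowski vacuum, $E-x/2\to0$ at late times and $E\to\frac k2\coth\pi k$ at early times \cite{BD}. Since $W=-\frac12\int d\lambda\,\langle\phi_k^2\rangle$ with $\lambda=mT$, we get after the subtraction
\be
W=-\frac m2\int_0^\infty\frac{2\,d\nu}{\pi(\nu^2+m^2)}\int_0^\infty dx\left(x|\psi|^2-\frac12\right)=\frac k4\coth\pi k\,.
\ee

Adding the two terms, (\ref{eq:Cthm}) becomes
\be\label{eq:freeD}
C_{UV}-C_{IR}=\frac{\pi^{p/2}}{2\,\Gamma(p/2)}\int d\mu(k)\left(\frac{2\pi k}{e^{2\pi k}-1}-\log\big(1+e^{-2\pi k}\big)\right).
\ee
The integrand is positive, since $z/(e^z-1)>e^{-z}>\log(1+e^{-z})$. For even $p$ the measure is polynomial and the integral is elementary:
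\be
4(\tilde A_{UV}-\tilde A_{IR})=\frac1{24}\,,\quad\frac{17}{5760}\,,\quad\frac{367}{967680}\qquad\text{for } p=2,\,4,\,6\,.
\ee
For odd $p$, $k\coth(\pi k)\,d\mu$ is polynomial and drops out in analytic regularization. Using $\int d\mu\,\cos kt=v^{-1}\cosh\frac t2\,(2\sinh\frac t2)^{1-p}$, the rest becomes the finite part of
\be
\tilde F_{UV}-\tilde F_{IR}=(-1)^{\frac{p-1}{2}}\int_0^\infty\frac{dt}{t}\,\frac{\cosh\frac t2}{(2\sinh\frac t2)^p}\,.
\ee
Summing residues gives $\zeta(3)/(8\pi^2)$ for $p=3$, and $\zeta(3)/(96\pi^2)+\zeta(5)/(32\pi^4)$ for $p=5$. All these values agree with the sphere determinants for the corresponding double-trace flow \cite{DD,GK}.

\section{Comments on other codimensions}\label{app:codim}

For a defect with $d-p\ge2$, the parenthesis in (\ref{eq:milne}) acquires a term $\sinh^2r\,d\Omega^2_{d-p-1}$. The vacuum stress tensor no longer vanishes, which was the obstruction met in \cite{CST18}. Our argument never evaluates the bulk energy. It uses only the balance (\ref{eq:balance}), in which the work is localized on the defect, and the unitarity bounds of the $p$-dimensional conformal group. Secs.~\ref{sec:milne} and \ref{sec:sum} therefore apply unchanged. The energy term in (\ref{eq:Phi}) now contributes, so that the monotonic quantity is a free energy, as proposed in \cite{KNSW}.

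For a theory without a bulk, $d=p$, one deletes the coordinate $r$. The spatial sections are then closed and there is no entangling surface. A trivially gapped theory has $s=0$. A free scalar has $s<\infty$: adding a large multiple of $\int(\beta(k)\phi)^2$, whose density is fixed on models, makes all frequencies positive and bounds $\Phi/V_j$. For the flow of a massive free scalar, the late-time state of each mode is pure and its early-time energy is thermal. Hence $D(k)$ is the thermal entropy of an oscillator, and in six dimensions
\be
4A=\pi^2\int_0^\infty dk\,\frac{k^2(k^2+1)}{12\pi^3}\left(\frac{2\pi k}{e^{2\pi k}-1}-\log\big(1-e^{-2\pi k}\big)\right)=\frac1{756}\,,
\ee
which is the known anomaly of a real scalar \cite{GK}.

\end{document}
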